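# Hadwiger numbers of starlike disks and of polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong and Lee showed that a topological disk can be touched by arbitrarily many non-overlapping translates of itself. They left open the conjecture of A. Bezdek, K. Kuperberg and W. Kuperberg that a starlike disk admits at most eight. We disprove this conjecture with a centrally symmetric starlike 24-gon that admits nine, and we lower the upper bound for starlike disks from 35 to 14. We also improve the Cheong–Lee theorem exponentially: for even $n$, a polygon with $n+2$ vertices and at most two pockets admits $n$ touching translates. This is optimal up to a constant factor and answers a question of Lángi.

## 1. Introduction

A *disk*, or Jordan region, is a subset of $\mathbb R^2$ homeomorphic to the closed unit disk. Two disks *overlap* if their interiors meet, and they *touch* if they meet without overlapping. The *Hadwiger number* $H(S)$ is the largest number of pairwise non-overlapping translates of $S$ that touch $S$. A disk $S$ is *starlike* if there is a point $o$ with $[o,p]\subset S$ for all $p\in S$. The *pockets* of $S$ are the components of $(\operatorname{conv}S)\setminus S$.

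### Previous results

Convex disks have Hadwiger number 6 or 8 (Grünbaum [5]). A. Bezdek, K. Kuperberg and W. Kuperberg [2] asked whether $H$ is bounded on all disks. They conjectured that $H(S)\le 8$ for every starlike disk; see also [3, Section 2.4].

Cheong and Lee [4] constructed, for every $n$, a polygon with $H\ge n$. It has $2^{n+2}$ vertices, and its number of pockets grows with $n$. Lángi [7] proved that $H\le 8$ for disks with at most one pocket. He asked whether $H$ is bounded in terms of the number of pockets [7, Question 2].

For starlike disks, A. Bezdek [1] proved $H\le 75$. Lángi improved this to $35$ in general [7] and to $12$ for centrally symmetric ones [6]. To my knowledge these are the best upper bounds, and no starlike disk with $H>8$ was known.

Lángi [7] also records an example of Swanepoel and Papez, in which more than eight non-crossing translates meet a starlike *union of segments*. That configuration violates a convex-position property which Lángi proves for disks, so it does not settle the conjecture.

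### New results

**Theorem 1.** There is a centrally symmetric starlike 24-gon $S$ with $H(S)\ge 9$. Hence the Bezdek–Kuperberg–Kuperberg conjecture is false.

**Theorem 2.**

1. For every even $n\ge4$ there is a simple polygon with $n+2$ vertices and at most two pockets that is touched by $n$ pairwise disjoint translates of itself.
2. A simple polygon with $c$ convex vertices has Hadwiger number at most $4c$.

Thus the largest Hadwiger number of a polygon with at most $k$ vertices lies between $k-3$ and $4k$, whereas the lower bound from [4] is logarithmic in $k$. Part 1 also answers Lángi's question negatively, with the smallest possible number of pockets.

**Theorem 3.** Every starlike disk $S$ satisfies $H(S)\le 14$.

The exact maximum for starlike disks remains open. It now lies between 9 and 14, and between 9 and 12 in the centrally symmetric case.

The idea of studying starlike disks through unions of segments comes from [1, 7]. The use of thin monotone shapes with geometrically decreasing overlaps comes from [4]. The only result from the literature used in the proofs is the following, needed for Theorem 2(2).

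**Theorem A** ([2]). At most four translates of a disk can pairwise touch.

### Notation

Write $u\wedge v=u_1v_2-u_2v_1$. Given a disk $S$, call a vector $w$ *free* if $S$ and $S+w$ do not overlap. Then $w$ is free if and only if $-w$ is, and $S$ and $-S$ have the same free vectors.

A *Hadwiger set* for $S$ is a set $X\subset S-S$ of free vectors such that the difference of any two distinct elements is free. Thus $H(S)$ is the largest size of a Hadwiger set. If $X$ is a Hadwiger set for $S$, then so is $-X$, and both are Hadwiger sets for $-S$.

## 2. Nine translates: proof of Theorem 1

Let
$$v_1=(10,2),\quad v_2=(6,56),\quad v_3=(3,61),\quad v_4=(-3,60),\quad v_5=(-6,56),\quad v_6=(-10,2),$$
and $v_{i+6}=-v_i$, with indices modulo 12. These twelve vectors are in counterclockwise order. Let
$$S_0=\bigcup_{i=1}^{12}[0,v_i].$$

The nine translation vectors are
$$
\begin{aligned}
t_1&=2v_1=(20,4), & t_2&=2v_2=(12,112), & t_3&=v_3+v_4=(0,121),\\
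t_4&=2v_5=(-12,112), & t_5&=2v_6=(-20,4), & t_6&=v_6-v_3=(-13,-59),\\
t_7&=-2v_3=(-6,-122), & t_8&=-2v_4=(6,-120), & t_9&=v_1-v_4=(13,-58).
\end{aligned}
$$
Each has the form $v_i-v_j$, so each $S_0+t_k$ meets $S_0$.

Call $w\ne0$ *good* if, for all $i$ and $j$, the segments $[0,v_i]$ and $w+[0,v_j]$ are either disjoint or meet only in a common tip $v_i=w+v_j$.

**Lemma 4.** All vectors $t_k$, and all differences $t_k-t_l$ with $k\ne l$, are good.

*Proof.* For $1\le i,j\le 6$ put $D_{ij}=|v_i\wedge v_j|$ and $\delta_i=|w\wedge v_i|$.

If $i\ne j$, then $w=\alpha v_i+\beta v_j$ with $|\alpha|=\delta_j/D_{ij}$ and $|\beta|=\delta_i/D_{ij}$. The segments $[-v_i,v_i]$ and $w+[-v_j,v_j]$ are disjoint if $\max(|\alpha|,|\beta|)>1$. They meet only in a common endpoint if $|\alpha|=|\beta|=1$.

For $i=j$, the two segments are disjoint if $\delta_i\neq0$, and they meet only in a common endpoint if $w=\pm2v_i$. So $w$ is good provided that:

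- **(G1)** for all $i<j$, either $\max(\delta_i,\delta_j)>D_{ij}$ or $\delta_i=\delta_j=D_{ij}$;
- **(G2)** $\delta_i=0$ only if $w=\pm2v_i$.

The numbers $D_{ij}$ are as follows.

| $i\backslash j$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| 1 | 548 | 604 | 606 | 572 | 40 |
| 2 | | 198 | 528 | 672 | 572 |
| 3 | | | 363 | 534 | 616 |
| 4 | | | | 192 | 594 |
| 5 | | | | | 548 |

The next table covers the vectors $t_k$ and the differences of cyclically consecutive ones. Since every $D_{ij}\le672$, condition (G1) needs checking only for pairs of bold entries in a row. The last column gives the pair, if any, with $\delta_i=\delta_j=D_{ij}$. For every other pair, $\max(\delta_i,\delta_j)>D_{ij}$.

| $w$ | $\delta_1$ | $\delta_2$ | $\delta_3$ | $\delta_4$ | $\delta_5$ | $\delta_6$ | equality |
|---|---|---|---|---|---|---|---|
| $t_1=2v_1$ | **0** | 1096 | 1208 | 1212 | 1144 | **80** | |
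| $t_2=2v_2$ | 1096 | **0** | **396** | 1056 | 1344 | 1144 | |
| $t_3$ | 1210 | 726 | **363** | **363** | 726 | 1210 | 3, 4 |
| $t_4=2v_5$ | 1144 | 1344 | 1068 | **384** | **0** | 1096 | |
| $t_5=2v_6$ | **80** | 1144 | 1232 | 1188 | 1096 | **0** | |
| $t_6$ | **564** | **374** | **616** | 957 | 1082 | **616** | 3, 6 |
| $t_7=-2v_3$ | 1208 | **396** | **0** | 726 | 1068 | 1232 | |
| $t_8=-2v_4$ | 1212 | 1056 | 726 | **0** | **384** | 1188 | |
| $t_9$ | **606** | 1076 | 967 | **606** | **380** | **554** | 1, 4 |
| $t_2-t_1=(-8,108)$ | 1096 | 1096 | 812 | **156** | **200** | 1064 | |
| $t_3-t_2=(-12,9)$ | **114** | 726 | 759 | 693 | **618** | **66** | |
| $t_4-t_3=(-12,-9)$ | **66** | **618** | 705 | 747 | 726 | **114** | |
| $t_5-t_4=(-8,-108)$ | 1064 | **200** | **164** | 804 | 1096 | 1096 | |
| $t_6-t_5=t_7-t_6=(7,-63)$ | **644** | 770 | **616** | **231** | **14** | **616** | 3, 6 |
| $t_8-t_7=(12,2)$ | **4** | **660** | 726 | 726 | 684 | **44** | |
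| $t_9-t_8=t_1-t_9=(7,62)$ | **606** | **20** | **241** | **606** | 764 | **634** | 1, 4 |

Thus (G1) and (G2) hold in every row.

It remains to treat the 27 non-consecutive pairs. A point of $S_0$ whose abscissa exceeds 6 in absolute value has ordinate at most 2 in absolute value. Therefore
$$S_0-S_0\subset\big([-16,16]\times[-122,122]\big)\cup\big([-20,20]\times[-4,4]\big).$$
Up to sign, the only non-consecutive differences in $[-20,20]\times[-122,122]$ are
$$t_3-t_1=(-20,117),\quad t_5-t_3=(-20,-117),\quad t_8-t_6=(19,-61),\quad t_9-t_7=(19,64).$$
These lie in neither rectangle. So no non-consecutive difference belongs to $S_0-S_0$, and all of them are good. ∎

We now thicken $S_0$. For small $\varepsilon>0$ put $u_i=\varepsilon(v_i+v_{i+1})$, and let $S$ be the polygon with vertices
$$v_1,u_1,v_2,u_2,\dots,v_{12},u_{12}.$$
These vertices are in strict angular order around the origin, with consecutive angles less than $\pi$. Hence $S$ is a simple, centrally symmetric 24-gon, starlike with respect to the origin. Since $S\supset S_0$, every $S+t_k$ meets $S$.

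The polygon $S$ is the union of the quadrilaterals $Q_i$ with vertices $0,u_{i-1},v_i,u_i$. As $\varepsilon\to0$, the set $Q_i$ converges to $[0,v_i]$. It also lies in a cone with apex $v_i$, axis direction $-v_i$, and angle tending to zero.

Let $w$ be good. If $[0,v_i]$ and $w+[0,v_j]$ are disjoint, then so are $Q_i$ and $w+Q_j$ for small $\varepsilon$. Otherwise $v_i=w+v_j$, and $i\ne j$ because $w\ne0$. Then $Q_i$ and $w+Q_j$ lie in narrow cones with the same apex and different axis directions. For small $\varepsilon$ they meet only in that apex.

Hence $S\cap(S+w)$ is finite for small $\varepsilon$, and $w$ is free. One $\varepsilon$ works for all the finitely many vectors in Lemma 4. So $\{t_1,\dots,t_9\}$ is a Hadwiger set for $S$. ∎

## 3. Polygons: proof of Theorem 2

### The construction

Let $n=2m$ and $W=3^{m+1}$. Put $d_0=0$ and $d_k=3^k$ for $1\le k\le m$. For $0\le k\le m$ let
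$$E_k=[0,d_k]\ \text{ if $k$ is odd},\qquad E_k=[W-d_k,W]\ \text{ if $k$ is even}.$$
Put $U_0=\{W\}$, $U_k=E_{k-1}\cup E_k$ for $1\le k\le m$, and $U_{m+1}=[0,W]$. These sets increase, and each $U_k\setminus U_{k-1}$ is an interval.

Let $f:[0,W]\to\mathbb R$ be continuous, with $f(0)=0$ and slope $5^k$ on $U_k\setminus U_{k-1}$ for $1\le k\le m+1$. It has $m$ breakpoints. From left to right, its slopes first increase and then decrease. Put
$$a_i=W-2d_i\quad(0\le i<m),\qquad M(a)=\max_{0\le t\le W-a}\big(f(t+a)-f(t)\big).$$

**Lemma 5.** Let $0\le j<i<m$. On every interval $J\subset[0,W]$ of length $a_j-a_i$, the function $f$ increases by more than $M(a_j)-M(a_i)$.

*Proof.* We have $M(a_j)\le f(W)$ and $M(a_i)\ge f(W-d_i)-f(d_i)$. So $M(a_j)-M(a_i)$ is at most the total increase of $f$ on $[0,d_i]\cup[W-d_i,W]$. This set contains $U_i$ and is contained in $U_{i+1}$. Hence
$$M(a_j)-M(a_i)\le5^i(d_i+d_{i-1})+5^{i+1}(d_i-d_{i-1})=5^i(6d_i-4d_{i-1}).\tag{1}$$

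The length of $J$ is between $2(d_i-d_{i-1})$ and $2d_i$. The gap between $E_i$ and $E_{i+1}$ has length $W-4d_i>2d_i$, so $J$ misses one of them.

- If $J$ misses $E_i$, the slope on $J\setminus E_{i-1}$ is at least $5^{i+1}$. So $f$ increases on $J$ by at least $5^i(10d_i-15d_{i-1})$.
- If $J$ misses $E_{i+1}$, the slope on $J\setminus E_i$ is at least $5^{i+2}$. So $f$ increases on $J$ by at least $5^i(25d_i-50d_{i-1})$.

Since $d_{i-1}\le d_i/3$, both quantities exceed the right side of (1). ∎

Let $G$ be the graph of $f$. By Lemma 5, for $j<i$ the curve $G+(a_i,M(a_i))$ lies strictly above $G+(a_j,M(a_j))$ on every vertical line that meets both. So these $m$ compact curves are pairwise disjoint.

Let $\varphi$ be the piecewise linear function that equals $0$ at $0$ and $W$, equals $1$ at the breakpoints of $f$, and is linear in between. For small $\varepsilon>0$ define
$$P=\{(t,y):0\le t\le W,\ f(t)\le y\le f(t)+\varepsilon\varphi(t)\}.$$
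This is a simple polygon with $2m+2=n+2$ vertices. Put
$$w_i=(a_i,M_\varepsilon(a_i)),\qquad M_\varepsilon(a)=\max_{0\le t\le W-a}\big(f(t+a)+\varepsilon\varphi(t+a)-f(t)\big).$$

By the definition of $M_\varepsilon$, the lower boundary of $P+w_i$ lies weakly above the upper boundary of $P$ and meets it. So $P+w_i$ touches $P$, and therefore so does $P-w_i$.

As $\varepsilon\to0$, the polygon $P+w_i$ converges to $G+(a_i,M(a_i))$. For small $\varepsilon$ the polygons $P+w_i$ are therefore pairwise disjoint, and hence so are the polygons $P-w_i$. Since all $a_i>W/2$, the vertical line $t=W/2$ strictly separates these two families. This gives $n$ pairwise disjoint translates touching $P$.

Finally, for small $\varepsilon$ the slopes of both $f$ and $f+\varepsilon\varphi$ first increase and then decrease. So the reflex vertices of $P$ form at most two runs of consecutive vertices. Every pocket has a reflex vertex of $P$ on its boundary. Reflex vertices are interior to $\operatorname{conv}P$, so each run borders a single pocket. Thus $P$ has at most two pockets, and part 1 is proved.

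### The upper bound

Let $X$ be a Hadwiger set for a simple polygon $P$. For $x\in X$, let $p_x$ be an extreme point of the convex hull of $P\cap(P+x)$, and put $q_x=p_x-x$.

At least one of $p_x,q_x$ is a convex vertex of $P$. Otherwise both interior angles would equal $\pi$, and $P\cap(P+x)$ would contain a segment with $p_x$ in its relative interior.

Fix a convex vertex $v$, and suppose $q_x=q_y=v$ with $x\ne y$. Then $P+x$ and $P+y$ touch at the point $p_y+x=p_x+y$. Both also touch $P$. By Theorem A, at most three elements $x\in X$ have $q_x=v$.

These three contacts also show that the tangent cones of $P$ at $v$, $p_x$ and $p_y$, translated to a common apex, have disjoint interiors. Their angles sum to at most $2\pi$. So among the elements with $q_x=v$, at most one has a point $p_x$ that is not a convex vertex. Applying the same argument to $-X$ gives both statements with $p$ and $q$ interchanged.

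Let each $x\in X$ divide one unit of weight equally among those of $p_x,q_x$ that are convex vertices. A convex vertex receives at most $1+\frac12+\frac12=2$ in each of its two roles. Hence $|X|\le4c$. ∎

## 4. At most fourteen: proof of Theorem 3

Let $S$ be a disk that is starlike with respect to the origin, which may lie on its boundary. Let $X$ be a Hadwiger set for $S$.

We use three elementary facts. The interior of $S$ is connected and dense in $S$. Consequently, a difference of two points of $S$ is not free if one of them is interior. Also, if $u\in\operatorname{int}S$ and $0<t\le1$, then $tu\in\operatorname{int}S$.

### 4.1 Two lemmas on free vectors

**Lemma 6.**

- **(a)** If $u\in S$ and $0\le s<1$, then $su$ is not free. If $u,v\in S$ are linearly independent and $0\le s,t<1$, then $su-tv$ is not free.
- **(b)** If $u\in S$ is free, then the ray $\{-tu:t\ge0\}$ misses $\operatorname{int}S$.
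- **(c)** If $y\in S-S$ and $0<\lambda<1$, then $\lambda y$ and $(1-\lambda)y$ are not both free. In particular, no ray from the origin contains two points of $X$.

*Proof.* (a) For the first statement assume $su\ne0$. Choose interior points $u^{(n)}\to u$, all strictly on one side of the line $\mathbb Ru$. For large $n$ we can write $su=s_nu^{(n)}-t_nu^{(1)}$, with $s_n\to s$ and $t_n\to0$. Taking the wedge product with $u$ shows that $t_n>0$. So $su$ is a difference of interior points.

For the second statement we may now assume $s,t>0$. Replace $u,v$ by nearby interior points. The coefficients of the given vector remain in $(0,1)$, so it is a difference of interior points.

(b) Otherwise $-tu\in\operatorname{int}S$ for some $t\in[0,1]$. Then $u=(1-t)u-(-tu)$ is not free.

(c) Assume $y\ne0$ and $\lambda\le\frac12$. Write $y=p-q$ with $p,q\in S$. If $p,q$ are independent, apply (a). Otherwise both lie on $\mathbb Ry$, and one has length at least $|y|/2$. Then (a) shows that $\lambda y$ is not free, unless $\lambda=\frac12$ and $p=-q=y/2$.

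In this last case, suppose $p$ is free. Then $q$ is free too, so by (b) the line $\mathbb Ry$ misses $\operatorname{int}S$. Thus $S$ lies on one side of this line, and $[-p,p]\subset\partial S$. As $\partial S$ is a Jordan curve, it coincides with the line near $p/2$ and near $-p/2$. So $S$ contains small half-disks centred at these two points, on the same side of the line. This contradicts the freeness of $p$. ∎

**Lemma 7.** Let $T\in\{S,-S\}$ and $b\in T$. Let $x,y\in X$ be linearly independent, and write $y=p+r$ with $p\in T$ and $r\in-T$. Suppose that the ray from $x$ in direction $b$ meets the open segment $(0,y)$. Then the line $x+\mathbb Rb$ meets the path $[0,p]\cup[p,y]$ in exactly one point $x+\tau b$, and $\tau\ge1$.

*Proof.* By symmetry assume $T=S$. The line strictly separates $0$ from $y$, so it meets the two-segment path exactly once. The path lies in $S\cup(S+y)$.

Suppose $0<\tau<1$. Replace $b$ by a nearby interior point $b'$ of $S$. The new line still separates $0$ from $y$, and it meets the path at a point $x+\tau'b'$ with $0<\tau'<1$. This is an interior point of $S+x$ lying in $S\cup(S+y)$, which is impossible.

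Suppose $\tau\le0$. Then $x$ lies in the triangle with vertices $0,p,y$, but not on $[0,y]$. So $p,r$ are independent and $x=sp+tr$ with $0\le t<s\le1$. Since $x$ is free, Lemma 6(a) gives $s=1$. Since $y-x=(1-t)r$ is free, it also gives $t=0$.

Thus $x=p$, and both $p$ and $-r$ are free points of $S$. By Lemma 6(b), $\operatorname{int}S$ misses the boundary of the convex cone $C$ spanned by $-p$ and $r$. But $b$ is a positive multiple of
$$\lambda y-p=(1-\lambda)(-p)+\lambda r$$
for some $0<\lambda<1$. So $S$ contains the point $b\in\operatorname{int}C$ and the point $p\notin C$. This is impossible, because $\operatorname{int}S$ is connected and dense in $S$. ∎

### 4.2 Normalization and the open quadrants

Choose two points of $S$ whose wedge product has maximal absolute value. Map them linearly to $e_1=(1,0)$ and $e_2=(0,1)$. Then
$$|u\wedge v|\le1\ \text{ for all }u,v\in S\cup(-S),\qquad S\subset[-1,1]^2,\qquad X\subset[-2,2]^2.\tag{2}$$
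From now on, subscripts on $x,y,z,p,r,v$ denote coordinates. For each $x\in X$ fix a decomposition $x=p(x)+r(x)$ with $p(x)\in S$ and $r(x)\in-S$.

We show that the open quadrant $\{x_1>0,\ x_2>0\}$ contains at most three points of $X$. We then show that the closed quadrant $\{x_1\ge0,\ x_2\le0\}$ contains at most four. The same bounds apply to $-X$, so
$$|X|\le 3+4+3+4=14.$$

**Lemma 8.** The square $(0,2]^2$ contains at most three points of $X$.

*Proof.* Divide it into four cells using the intervals $(0,1]$ and $(1,2]$.

Suppose that distinct $x,y\in X$ lie in one cell. By Lemma 6(a), applied to $e_1$ and $e_2$, the coordinates of $y-x$ are nonzero and have the same sign. Say both are positive. By Lemma 6(c), $x$ is not on the line $\mathbb Ry$. Interchanging the coordinates if necessary, assume it is below this line.

Apply Lemma 7 with $T=S$ and $b=e_2$. It gives a point of the path $0,p(y),y$ of height at least $x_2+1>\max(1,y_2)$. This contradicts (2). So each cell contains at most one point.

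Next suppose that $x\in(0,1]^2$ and $y\in(1,2]^2$ both belong to $X$. By symmetry assume that $x$ is above $\mathbb Ry$. Apply Lemma 7 with $T=-S$ and $b=-e_2$. It shows that at abscissa $x_1>0$ the path $0,r(y),y$ has height at most $x_2-1\le0$. But both coordinates of $r(y)$ are positive by (2), a contradiction. So one of these two cells is empty. ∎

### 4.3 The closed quadrants

Reflect in the first coordinate axis. Then (2) still holds, and now
$$e_1\in S,\qquad e_2\in-S.\tag{3}$$
We must show that $[0,2]^2$ contains at most four points of $X$. By Lemma 6(a), no vector in $[0,1)^2$ is free.

Write $x\prec y$ if $x\wedge y>0$. By Lemma 6(c), this is a total order on $X\cap[0,2]^2$. Consider the octant
$$O=\{x:0\le x_2\le x_1\}.$$
Every $x\in X\cap O$ satisfies $1\le x_1\le2$.

**Lemma 9.** Let $x\prec y$ be points of $X\cap O$.

- **(a)** If $x_1\le y_1$, then $y_2\ge x_2+1$.
- **(b)** If $y_1<x_1$, put $u=x_1-1\in(0,1]$ and $r=r(x)$. Then $r_1\ge u$, and the slope $\mu=r_2/r_1$ satisfies
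$$\mu\le\frac1u,\qquad \mu\le x_2+\frac1{u(1+u)},\qquad y_2\ge x_2+1-\mu(x_1-y_1).$$

*Proof.* (a) If $x_1=y_1$, this holds because $y-x$ is free. So let $x_1<y_1$ and $r=r(y)$. Apply Lemma 7 with $T=-S$ and $b=e_2$. The point of the path $0,r,y$ with abscissa $x_1$ has height at least $x_2+1$. It lies on $[r,y]$, because $r_1\le1\le x_1$.

Suppose $y_2<x_2+1$. Since $r_2\le1$, that point must be $r$ itself, with $r=(1,1)$ and $x=(1,0)$. Then $0<y_2<1$ and
$$y=(y_1-y_2)e_1+y_2r,\qquad 0\le y_1-y_2=y\wedge r=p(y)\wedge r\le1.$$
As $y$ is free, Lemma 6(a) forces $y_1-y_2=1$. But then $y-x=y_2r$ is not free, a contradiction.

(b) By (2), $r_1\ge u$ and $r_2\le1$, so $\mu\le1/u$. Also $x_1r_2-x_2r_1=p(x)\wedge r\le1$. Dividing by $x_1r_1$ gives the second bound.

For the third bound, apply Lemma 7 to the downward ray from $y$, with $T=S$ and $b=-e_2$. At abscissa $y_1\ge1$, the path $0,p(x),x$ is on its second segment, which has slope $\mu$. Hence $x_2-\mu(x_1-y_1)\le y_2-1$. ∎

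Three points fit into the octant only in a degenerate position.

**Lemma 10.** If $x\prec y\prec z$ are points of $X\cap O$, then
$$x_2=0,\qquad y=(2,1),\qquad z_1=z_2,\qquad (1,1)\in-S.$$

*Proof.* Note that $y_2>0$. Put $s=y_1-1\in[0,1]$.

*Case 1: $y_1\le z_1$.* Lemma 9(a) gives $z_1\ge z_2\ge y_2+1$. So both coordinates of $r=r(z)$ lie in $[y_2,1]$. At height $y_2$, the path $0,r,z$ therefore has abscissa $y_2r_1/r_2\ge y_2^2$. Apply Lemma 7 to the leftward ray from $y$, with $T=-S$ and $b=-e_1$. It gives
$$s\ge y_2^2.\tag{4}$$

Suppose $y_1<x_1$, and put $u=x_1-1$. Then $0<u-s\le1$, and Lemma 9(b) gives
$$y_2\ge1-\frac{u-s}{u(1+u)}=\frac{u^2+s}{u(1+u)}\ge\frac{u^2+s}{2u}\ge\sqrt s.$$
Equality in both of the last two steps would require $u=1=s$, whereas $s<u$. So $y_2>\sqrt s$, contradicting (4).

Hence $x_1\le y_1$, and $y_2\ge x_2+1$ by Lemma 9(a). Now (4) forces $x_2=0$ and $y=(2,1)$. It follows that $z=(2,2)$ and $r(z)=(1,1)$, as required.

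*Case 2: $z_1<y_1$.* Then $s>0$. Let $\mu'$ be the slope of $r(y)$. Lemma 9(b), applied to $y\prec z$, gives
$$z_1\ge z_2\ge y_2+1-\mu'(y_1-z_1)\ge y_2+\frac{z_1-1}{s}\ge y_2+z_1-1.\tag{5}$$
In particular, $y_2\le1$ and $z_2\ge y_2$.

Suppose first that $x_1\le y_1$. By Lemma 9(a), $x_2=0$ and $y_2=1$, so equality holds throughout (5). Thus $z_1=z_2$ and $\mu'=1/s$, and the latter forces $r(y)=(s,1)$. Equality in the last step gives $s=1$ or $z_1=1$. If $z_1=1$, then $y-z=(s,0)$ is free, so again $s=1$. This is the required conclusion.

Suppose finally that $y_1<x_1$. Take $u$, $r=r(x)$ and $\mu$ as in Lemma 9(b), so that
$$y_2\ge x_2+1-\mu(x_1-y_1).\tag{6}$$
Since $y_2\le1$, we have $\mu\ge0$. Put $\delta=y_1-z_1$. Then $0<\delta<u\le r_1$, and
$$z-y=\frac{\delta}{r_1}(-r)+(z_2-y_2+\mu\delta)\,e_2.$$
Here $-r\in S$, $e_2\in-S$, and the coefficient of $e_2$ is nonnegative. Since $z-y$ is free, Lemma 6(a) shows that this coefficient is at least 1.

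Combine this with (6) and the second bound on $\mu$ in Lemma 9(b). Since $0<x_1-z_1\le1$, we obtain
$$z_2\ge x_2+2-\mu(x_1-z_1)\ge2-\frac{x_1-z_1}{u(1+u)}>2-\frac{x_1-z_1}{u}=1+\frac{z_1-1}{u}\ge z_1.$$
This contradicts $z\in O$. ∎

**Lemma 11.** Under (2) and (3), the square $[0,2]^2$ contains at most four points of $X$.

*Proof.* Suppose it contains five points $x\prec y\prec z\prec y'\prec x'$. Interchanging the coordinates and replacing $S$ by $-S$ preserves (2) and (3) and reverses the order. So we may assume $z\in O$.

By Lemma 10, $z$ lies on the diagonal. The mirror image of Lemma 10 therefore applies to $x',y',z$ as well. We obtain
$$x=(\xi,0),\qquad y=(2,1),\qquad y'=(1,2),\qquad x'=(0,\xi'),$$
with $\xi,\xi'\in[1,2]$. Moreover, both $c=(1,1)$ and $-c$ belong to $S$.

The vector $y-x=(2-\xi,1)$ is free. We claim that $\xi=2$.

If $\xi=1$, then $c$ is free while $2c\in S-S$. This contradicts Lemma 6(c).

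If $1<\xi<2$, take $v\in\operatorname{int}S$ close to $e_1$ with $v_2\ne0$.

- If $v_2>0$, then $y-x=sv-t(-e_2)$ with $s=(2-\xi)/v_1$ and $t=1-sv_2$.
- If $v_2<0$, then $y-x=tc-sv$ with $s=(\xi-1)/(v_1-v_2)$ and $t=1+sv_2$.

In both cases $s,t\in(0,1)$, so $y-x$ is not free. This proves the claim.

Hence $y-x=e_2$ is free. By symmetry $\xi'=2$, so $2e_2=x'\in S-S$. This contradicts Lemma 6(c). ∎

Lemmas 8 and 11, applied to $X$ and to $-X$, give $|X|\le14$. This proves Theorem 3. ∎
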